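\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\rf}{\mathrm{r}}
\newcommand{\bh}{\bar h}
\newcommand{\NN}{\mathbb{N}}

\title[A shortest-path proof of the bijection for $d$-angulations]{A shortest-path proof of the bijection for $d$-angulations of girth $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The girth of a planar map is the length of its shortest cycles. Bernardi and Fusy proved that, for every $d\geq 3$, the $d$-angulations of girth $d$ are in bijection with certain decorated plane trees, the $d$-branching mobiles. We give a short self-contained proof of this theorem. With small changes it also covers maps of girth $d$ and outer degree $d$ with arbitrary inner faces.

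The proof rests on an explicit formula for the weights of the mobile. Given a face $f$, charge a walk $1$ per edge and refund it $d$ per turn around $f$. The girth condition says that no closed walk has negative cost, and the weight of a half-edge is read off from the least costs for the two faces that it separates. No existence theorem for orientations and no minimization over orientations is needed.
\end{abstract}

\maketitle

\section{Introduction}
Bijections between planar maps and decorated trees go back to Cori and Vauquelin~\cite{CV} and Schaeffer~\cite{Sc}. Among the early examples with a constraint on short cycles are the bijections for simple quadrangulations~\cite{Sc} and simple triangulations~\cite{FPS}. Bernardi and Fusy showed that these are the cases $d=4$ and $d=3$ of the following result (see Sections~\ref{sec:def} and~\ref{sec:open} for the definitions).

\begin{theo}[\cite{BF1}]\label{thm:main}
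Let $d\geq 3$ and $n\geq 1$. There is a bijection between the face-rooted $d$-angulations of girth $d$ having $n$ inner faces and the $d$-branching mobiles having $n$ black vertices.
\end{theo}

The proof in~\cite{BF1} has three stages. The existence criterion for orientations with prescribed indegrees is checked on every set of vertices, which provides an accessible weighted orientation. Felsner's theorem~\cite{Fe} replaces it by a minimal one. A ``master bijection'' then turns the minimal orientation into a mobile; it is obtained from a theorem of Bernardi~\cite{Be} by a chain of reductions. Later work on hypermaps~\cite{BF3} proves a more general master bijection, and Albenque and Poulalhon~\cite{AP} give a short proof of an analogue for blossoming trees. Both still rely on the theory of minimal orientations. Bouttier and Guitter~\cite{BG} avoid orientations. They cut a cover of a rooted map with a marked face into slices, decompose the slices recursively within a larger family of maps with geodesic boundaries, and check that the gluings respect the constraint on cycles. This leads to a different family of trees; see also~\cite{BGM}.

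In this article we replace the first two stages by a formula. To each inner face $f$ we attach a distance function $\ell_f$ on the vertices. A half-edge $h$ leaving a vertex $v$, with the face $f$ on its right and the face $g$ on its left, receives the weight
$$
w(h)=\ell_g(v)-\ell_f(v)+d\,\tau_v(h),
$$
where the last term only compensates for a normalization. The required sums around vertices and edges hold by cancellation. The other properties of $w$ come from one identity, Equation~\eqref{eq:key}. It shows that a walker who always takes the rightmost half-edge of positive weight follows a shortest path, and so reaches the outer face. This single \emph{escape} property takes the place of minimality and accessibility. It makes $w$ unique, and it makes the mobile a tree by ordinary planar duality. The only outside facts we use are the Euler relation, elementary planar duality and the matching of parentheses.

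Several ingredients are borrowed. The weight conditions, the local rule producing the mobile and the closure inverting it are those of~\cite{BF1}, and the resulting bijection is the same. The escape property is a form of the left-connectedness of Bernardi and Chapuy~\cite{BC}. Comparing two flows through a potential on the faces is classical~\cite{KNK,Fe}. The ideas of following geodesics in the cover unrolled around a face, and of reading tree weights as differences of lengths, come from the slice decomposition~\cite{BG,BGM}; our $\ell_f$ is a Busemann function of that cover, although we never build the cover. What appears to be new is the comparison of the functions $\ell_f$ for adjacent faces, and the formula and proof that result from it.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:def}--\ref{sec:proof}. The last two sections are complements. Section~\ref{sec:general} recovers the extension to arbitrary inner face degrees found in~\cite{BF2}, and Section~\ref{sec:remarks} makes the comparison with~\cite{BF1} precise. The variant of~\cite{BF1} for maps with a $p$-gonal boundary is not treated here.

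\section{Maps and winding numbers}\label{sec:def}
This section fixes the vocabulary.

\titre{Maps.}
A \emph{face-rooted map}, or \emph{plane map}, is a connected graph embedded in the oriented sphere, up to deformation, with a distinguished \emph{outer} face, which is drawn as the unbounded one. Vertices and edges are \emph{outer} if they are incident to this face. All other vertices, edges and faces are \emph{inner}. In a \emph{$d$-angulation} all faces have degree $d$.

A \emph{dart} $h$ is an edge with a direction, and is identified with the half-edge going from its origin to the midpoint of the edge. It is inner or outer according to its edge. We write $\bh$ for the reverse dart and $\rf(h)$ for the face on the right of $h$, so that $\rf(\bh)$ is the face on its left. The darts with $\rf(h)=f$ form a closed walk, the \emph{contour} of $f$. \emph{Paths} and \emph{cycles} repeat no vertex and no edge, and $|\gamma|$ is the length of a walk $\gamma$. If a map has a cycle, then the boundary of each face contains one. Hence if the girth and the outer degree are both $d$, the outer contour is a cycle.

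\titre{Winding numbers.}
A \emph{circulation} is an integer function $z$ on darts such that $z(\bh)=-z(h)$, and whose sum over the darts leaving any vertex is $0$. We identify a walk $\gamma$ with the function whose value $\gamma(h)$ is the number of uses of $h$ minus the number of uses of $\bh$. Closed walks are then circulations. The \emph{winding numbers} $\wind_f(z)$ of a circulation are the unique integers, one for each face $f$, which vanish on the outer face and satisfy
\begin{equation}\label{eq:wind}
\wind_{\rf(h)}(z)-\wind_{\rf(\bh)}(z)=z(h)\qquad\text{for every dart }h.
\end{equation}
For a clockwise cycle they are $1$ inside and $0$ outside. They exist in general by linearity, since every circulation is a sum of cycles. The contour of an inner face $f$ has winding number $1$ on $f$ and $0$ elsewhere.

\section{A bijection between marked maps and mobiles}\label{sec:open}
A \emph{marked map} is a plane map whose outer contour is a cycle, and in which some darts with an inner origin are \emph{marked}. The \emph{trajectory} of a dart is obtained by iterating the following rule for as long as the origin $v$ of the current dart $h$ is inner.
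\begin{itemize}
\item If $h$ is unmarked, \emph{turn}: go to the next dart counterclockwise around $v$. The face on the right changes from $\rf(h)$ to $\rf(\bh)$.
\item If $h$ is marked, \emph{advance}: go to the next dart of the contour of $\rf(h)$. The origin moves along $h$, and the face on the right is unchanged.
\end{itemize}
The marked map is \emph{escaping} if every trajectory stops, that is, reaches a dart with an outer origin.

A \emph{mobile} is an unrooted plane tree with black and white vertices (adjacent vertices may have the same color), whose black vertices may carry dangling half-edges called \emph{buds}. Buds count in the degree. A half-edge other than a bud is given the color of its vertex. The \emph{excess} is the number of white half-edges minus the number of buds.

A \emph{$d$-branching mobile} is a mobile whose black vertices have degree $d$, with weight $0$ on each black half-edge and a positive integer weight on each white half-edge, such that the weights add up to $d-2$ on each edge and to $d$ around each white vertex.

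\begin{Def}\label{def:open}
Let $M$ be a marked map. Color its vertices white and put a black vertex in each inner face. For each dart $h$ such that $\rf(h)$ is inner, draw a \emph{spoke} $h^*$ from the black vertex of $\rf(h)$ to the midpoint of the edge, on the right of $h$. The \emph{opening} $\Phi(M)$ is obtained as follows.
\begin{itemize}
\item For each marked dart $h$, keep the half-edge $h$ and detach $h^*$ from the midpoint, so that it becomes a bud.
\item For each unmarked inner dart $h$, erase the half-edge $h$ and keep $h^*$.
\item Erase the outer vertices and edges. The spokes leading to them become buds.
\end{itemize}
\end{Def}

Two half-edges remain at the midpoint of each inner edge, and they form an edge of $\Phi(M)$. Thus marked darts become white half-edges, unmarked inner darts become black half-edges, and inner faces become black vertices of the same degree.

\begin{prop}\label{prop:open}
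For every $d\geq 1$, the opening is a bijection between escaping marked maps of outer degree $d$ and mobiles of excess $-d$.
\end{prop}

We prove this in Section~\ref{sec:proof}.

\section{The bijection for $d$-angulations of girth $d$}\label{sec:dang}

\subsection{Shortest paths seen from a face}\label{sec:paths}
Let $M$ be a plane map of girth $d$ and outer degree $d$. Fix an outer vertex $o$ and, for each vertex $v$, any walk $\tau_v$ from $v$ to $o$, with $\tau_o$ empty. For an inner face $f$, define the \emph{cost} of a dart $h$ from $v$ to $u$ by
$$
c_f(h)=1-d\,\wind_f(h+\tau_u-\tau_v).
$$
Adding up costs along a closed walk $C$, or along a walk $\gamma$ from $v$ to $o$, gives
\begin{equation}\label{eq:cost}
c_f(C)=|C|-d\,\wind_f(C),\qquad c_f(\gamma)=|\gamma|-d\,\wind_f(\gamma-\tau_v).
\end{equation}
A cycle has length at least $d$ and winding number at most $1$. Since a closed walk splits into cycles and pairs $h\bh$, \emph{no closed walk has negative cost}. Hence the walks from $v$ to $o$ have a least cost $\ell_f(v)$, and it is attained by a path. We call such a path an \emph{$f$-geodesic} from $v$.

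The \emph{slack} $s_f(h)=c_f(h)+\ell_f(u)-\ell_f(v)$ is nonnegative, and a path to $o$ is an $f$-geodesic if and only if all its darts have slack $0$. The slacks along a closed walk add up to its cost. In particular they vanish along the clockwise outer cycle, and they add up to $\deg(f)-d$ along the contour of $f$.

For an inner dart $h$ with origin $v$, right face $f$ and left face $g$, we set
\begin{equation}\label{eq:w}
w(h)=\ell_g(v)-\ell_f(v)+d\,\tau_v(h).
\end{equation}

\begin{lem}\label{lem:key}
With this notation, $w(h)\geq 0$. Moreover:
\begin{enumerate}
\item[(a)] if $w(h)=0$, then every $g$-geodesic from $v$ is an $f$-geodesic;
\item[(b)] if $w(h)>0$, then every $f$-geodesic from $v$ starts with $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be a path from $v$ to $o$. By \eqref{eq:wind} and \eqref{eq:cost} we have $c_g(\gamma)-c_f(\gamma)=d\,\gamma(h)-d\,\tau_v(h)$, that is,
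\begin{equation}\label{eq:key}
w(h)+\big[c_g(\gamma)-\ell_g(v)\big]=\big[c_f(\gamma)-\ell_f(v)\big]+d\,\gamma(h).
\end{equation}
Both brackets are nonnegative. As $\gamma$ never returns to $v$, the number $\gamma(h)$ is $1$ if $\gamma$ starts with $h$, and $0$ otherwise. Taking for $\gamma$ a $g$-geodesic gives $w(h)\geq0$ and~(a). Taking an $f$-geodesic gives~(b).
\end{proof}

\begin{lem}\label{lem:w}
The function $w$ has the following properties.
\begin{enumerate}
\item[(i)] It vanishes on the inner darts leaving an outer vertex, and it adds up to $d$ over the darts leaving an inner vertex.
\item[(ii)] For an inner dart $h$ with right face $f$ and left face $g$,
$$w(h)+w(\bh)=d-2+s_f(h)+s_g(\bh).$$
\item[(iii)] Marking the darts with $w(h)>0$ makes $M$ an escaping marked map.
\end{enumerate}
\end{lem}

\begin{proof}
(i) From an outer vertex, the clockwise outer path to $o$ is an $f$-geodesic for every $f$. It uses no inner dart, so Lemma~\ref{lem:key}(b) gives the first claim. Around an inner vertex $v$ the terms $\ell_g(v)-\ell_f(v)$ telescope, and the terms $\tau_v(h)$ add up to $1$.

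(ii) Let $h$ go from $v$ to $u$, and put $z=h+\tau_u-\tau_v$. Then $w(h)+w(\bh)$ is the sum of the three quantities
\begin{align*}
\ell_f(u)-\ell_f(v)&=s_f(h)-1+d\,\wind_f(z),\\
\ell_g(v)-\ell_g(u)&=s_g(\bh)-1-d\,\wind_g(z),\\
d\,\tau_v(h)-d\,\tau_u(h)&=d-d\,z(h),
\end{align*}
and the terms involving $z$ cancel by \eqref{eq:wind}.

(iii) Let $L(h)$ be the largest length of an $\rf(h)$-geodesic from the origin of $h$. By Lemma~\ref{lem:key}(a), a turn does not increase $L$. Consider an advance along a dart $h$ from $v$ to $u$, with right face $f$, and let $\gamma$ be an $f$-geodesic from $u$. If $\gamma$ visited $v$, its remaining part would be an $f$-geodesic from $v$, and would return to $u$ by Lemma~\ref{lem:key}(b). So $h\gamma$ is a path. It is an $f$-geodesic, because $s_f(h)=0$ by Lemma~\ref{lem:key}(b) again. Thus every advance decreases $L$, and a trajectory advances finitely many times. It cannot turn forever around an inner vertex, since by (i) such a vertex has a marked dart.
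\end{proof}

\subsection{Weightings of $d$-angulations}
Let $D$ be a face-rooted $d$-angulation whose outer contour is a cycle. A \emph{$d$-weighting} of $D$ is a function $w$ from the inner darts to $\NN=\{0,1,\ldots\}$ which satisfies Lemma~\ref{lem:w}(i) and $w(h)+w(\bh)=d-2$. It is \emph{escaping} if marking the darts of positive weight gives an escaping marked map.

\begin{prop}\label{prop:weight}
If $D$ has girth $d$, then it has exactly one escaping $d$-weighting, namely \eqref{eq:w}. Otherwise it has no $d$-weighting.
\end{prop}

\begin{proof}
Suppose that $D$ has girth $d$. The slacks $s_f$ vanish along the contour of $f$, since they add up to $\deg(f)-d=0$. So \eqref{eq:w} is an escaping $d$-weighting by Lemma~\ref{lem:w}.

Let $w$ and $w'$ be two escaping $d$-weightings. Then $z=w-w'$, extended by $0$ to the outer darts, is a circulation. It vanishes on all darts leaving an outer vertex, so its winding number is $0$ on every face incident to an outer vertex. Follow a trajectory of $w$ and record the winding number of the face on the right. An advance does not change it, and a turn at $h$ adds $-z(h)=w'(h)\geq 0$ to it. The final value is $0$, so all winding numbers of $z$ are nonpositive. By symmetry they are nonnegative, and $z=0$.

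Finally, suppose that $D$ has a $d$-weighting. Consider a cycle of length $c$ with $a$ vertices, $e$ edges and $b$ faces strictly inside. The darts leaving these vertices lie on these edges, so $da\leq (d-2)e$. Also $db=2e+c$, and $a-e+b=1$ by the Euler relation. Hence $c=db-2e\geq d(a-e+b)=d$, and $D$ has girth $d$.
\end{proof}

In particular \eqref{eq:w} does not depend on the choice of $o$ or of the walks $\tau_v$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:weight}, face-rooted $d$-angulations of girth $d$ correspond bijectively to $d$-angulations endowed with an escaping $d$-weighting. Apply Proposition~\ref{prop:open}, and give each half-edge of the mobile the weight of the dart it comes from. The images are exactly the $d$-branching mobiles of excess $-d$, and inner faces become black vertices.

It remains to see that the excess $\delta$ of a $d$-branching mobile is always $-d$. If there are $a$ white vertices, $b$ black vertices and $e=a+b-1$ edges, then counting half-edges gives $db=2e-\delta$, and adding weights gives $da=(d-2)e$. The sum of these two equations is $d(e+1)=de-\delta$.
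\end{proof}

\section{Proof that the opening is a bijection}\label{sec:proof}
We prove Proposition~\ref{prop:open} by building the same plane map from a marked map and from its mobile.

\titre{The frame of a marked map.}
Let $M$ be a marked map of outer degree $d$ in which every inner vertex is the origin of a marked dart. This is clearly the case if $M$ is escaping. The \emph{frame} $R$ of $M$ consists of all the spokes and all the marked half-edges. Midpoints of inner edges are regarded as vertices of $R$, and the $d$ spokes leading to outer edges are left dangling. We call \emph{doors} the spokes of the marked darts, and direct them toward the midpoints. Detaching the doors gives $\Phi(M)$.

The spokes alone form the dual of $M$ without the vertex of the outer face, so $R$ determines $M$. This partial dual is connected because the outer contour is a cycle, and it has one inner face around each inner vertex $v$. The marked half-edges at $v$ cut that face into sectors. Hence the inner faces of $R$ are the sectors $\rho(h)$, one for each marked dart $h$, where $\rho(h)$ lies on the right of $h$ and on the left of the door $h^*$.

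An advance along $h$ crosses this door, and the turns that follow stay in one face of $R$. So the face on the right of $h^*$ is $\rho(h')$ if $h'$ is the next marked dart on the trajectory of $h$, and is the outer face if there is none. Therefore:
\begin{itemize}
\item[$(*)$] $M$ is escaping if and only if, from every inner face of $R$, repeatedly crossing doors from left to right leads to the outer face.
\end{itemize}

\titre{The closure of a mobile.}
Let $T$ be a mobile of excess $-d$. For each white half-edge $h$, attach a \emph{stem} to the midpoint of its edge, on the right of $h$ as seen from the white vertex. Read buds as opening parentheses and stems as closing parentheses, cyclically, in a counterclockwise tour of $T$. There is exactly one way to join each stem to its own bud by non-crossing arcs that run counterclockwise around $T$ from bud to stem and enclose none of the $d$ remaining buds: this is the matching of the parentheses. The resulting plane map is the \emph{closure} of $T$.

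If the arcs are drawn one at a time, innermost first, each of them creates one inner face, on its left. So the arcs are in bijection with the inner faces, and repeatedly crossing arcs from left to right leads to the outer face.

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $M$ be escaping, with frame $R$. By $(*)$ the doors are dual to a spanning tree of the dual of $R$, directed toward the outer face. The other edges therefore form a spanning tree of $R$, and the cycle that a door forms with this tree has its interior on the left of the door. Thus $T=\Phi(M)$ is a mobile. It has one bud for each white half-edge and $d$ further buds, so its excess is $-d$. The doors run counterclockwise around $T$ from buds to stems, and the $d$ further buds lie in the outer face of $R$. Hence $R$ is the closure of $T$, and $\Phi$ is injective.

Now let $T$ be any mobile of excess $-d$, with closure $R$. For a white half-edge $h$, the corner of the white vertex on the right of $h$ lies in the face on the left of the arc ending at the stem of $h$. So each inner face of $R$ has exactly one white corner, and the outer face has none. It follows that deleting a white vertex and its half-edges merges distinct faces into a single disc. Deleting all of them leaves a connected map, with one inner face for each white vertex.

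Join the $d$ unmatched buds of this map to a new vertex, which cuts its outer face into $d$ faces. Ignore the midpoints, which now have degree $2$, and let $M$ be the dual map, with outer face dual to the new vertex. The outer contour of $M$ has $d$ distinct vertices and $d$ distinct edges, so it is a cycle. We take the white vertices as the inner vertices of $M$. The white half-edges are then half-edges of $M$ (two of them sharing a midpoint are separated by their stems), and we mark them. By construction $R$ is the frame of $M$, with the arcs as doors. So $M$ is escaping by $(*)$, and $\Phi(M)=T$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{The bijection for arbitrary face degrees}\label{sec:general}
The degrees of the inner faces played no role in Section~\ref{sec:paths}. Consequently the slacks yield the following extension of Theorem~\ref{thm:main}.

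\begin{theo}[\cite{BF2}]\label{thm:general}
For $d\geq 1$, plane maps of girth $d$ and outer degree $d$ are in bijection with mobiles carrying integer weights, positive on white half-edges and nonpositive on black ones, which add up to $d-2$ on each edge, to $d$ around each white vertex, and to $d-k$ around each black vertex of degree $k$. Inner faces correspond to black vertices of the same degree.
\end{theo}

\begin{proof}
If such a mobile has $a$ white vertices, $b$ black vertices, $e$ edges and excess $\delta$, then its total weight is $(d-2)e=da+db-(2e-\delta)$, so $\delta=-d$. Write its weights as $w-s$, where $w,s\geq0$ and $ws=0$. By Proposition~\ref{prop:open}, these mobiles correspond to plane maps bounded by a $d$-cycle and endowed with two functions $w,s$ from the inner darts to $\NN$ such that:
\begin{itemize}
\item $w$ satisfies properties (i) and (iii) of Lemma~\ref{lem:w};
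\item $w(h)s(h)=0$ and $w(h)+w(\bh)=d-2+s(h)+s(\bh)$ for each inner dart $h$;
\item $s$ adds up to $\deg(f)-d$ along the contour of each inner face $f$.
\end{itemize}
If the girth is $d$, then \eqref{eq:w} and $s(h)=s_{\rf(h)}(h)$ form such a pair, by Lemmas~\ref{lem:key}(b) and~\ref{lem:w}. Conversely, suppose that a pair exists, and consider a cycle of length $c$ enclosing $a$ vertices, $e$ edges and $b$ faces. Adding $w-s$ over the enclosed edges gives $(d-2)e\geq da-(2e+c-db)$, that is, $c\geq d$.

It remains to compare two pairs $(w,s)$ and $(w',s')$ on the same map. The spokes cut the inner faces into quadrangular \emph{cells}, one on the right of each half-edge $h$ with $\rf(h)$ inner. For each inner dart $h$, send a flow $w(h)-w'(h)$ along the half-edge $h$ toward the midpoint, and a flow $s(h)-s'(h)$ along $h^*$ away from the midpoint. This is a circulation on the subdivided map, with winding number $0$ on the cells at the outer vertices. A trajectory of $w$ moves from cell to cell. A turn crosses $h$ and adds $w'(h)$ to the winding number, while an advance crosses $h^*$ and adds $s'(h)$. So all winding numbers are nonpositive. By symmetry they vanish, and the two pairs are equal.
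\end{proof}

\section{Additional remarks}\label{sec:remarks}
We end by translating our terms into those of~\cite{BF1}. Declare the marked half-edges ingoing and the other inner half-edges outgoing, and direct the outer cycle clockwise. Then $d$-weightings become $d/(d-2)$-orientations, and Definition~\ref{def:open} becomes the rule for the mapping called $\Phi_-$ there. The orientation is \emph{accessible} if marked darts lead from every vertex to an outer vertex, and \emph{minimal} if there is no clockwise cycle of marked darts.

\titre{The two bijections coincide.}
An escaping marked map is obviously accessible. It is also minimal. Indeed, a clockwise cycle of marked darts contains no outer vertex, and a trajectory starting on it would keep its right face inside the cycle forever, since turns occur only at unmarked darts. Hence \eqref{eq:w} is a formula for the minimal $d/(d-2)$-orientation, and our bijection is that of Bernardi and Fusy. The counting results that they draw from Theorem~\ref{thm:main} follow unchanged.

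\titre{The master bijection.}
Conversely, a minimal accessible marked map is escaping, so that Proposition~\ref{prop:open} is the bijectivity of $\Phi_-$ in full. To see this, suppose that a trajectory never stops, and draw its periodic part as a simple closed curve $\Gamma$ through the cells. In each cell that it visits, $\Gamma$ has the white vertex on its left and the black vertex on its right. It crosses only unmarked half-edges and spokes of marked darts. Therefore no marked dart leads from the left of $\Gamma$ to its right. Likewise, a dart $h$ must be marked if the black vertex of $\rf(h)$ is on the right of $\Gamma$ and that of $\rf(\bh)$ is on the left. If the left side of $\Gamma$ is the bounded one, accessibility fails. Otherwise, consider the faces whose black vertex is on the right: the boundary of their union contains a clockwise cycle of marked darts, and minimality fails.

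\end{document}
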